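# Approximating the Bottleneck Distance under Rigid Motions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bottleneck distance under rigid motions measures how far two sets of $n$ points are from being congruent. Exact congruence in the plane can be tested in $O(n\log n)$ time, but the known constant-factor approximations of this distance take at least quadratic time. We give the first strongly subquadratic one. For every fixed integer $k\ge1$ and every fixed $\varepsilon>0$, we compute a $(2k-1+\varepsilon)$-approximation in $n^{1+1/k+o(1)}$ time. We then show that a strongly subquadratic $(3-\varepsilon)$-approximation would refute the Orthogonal Vectors Hypothesis. Under that hypothesis, the threshold for strongly subquadratic approximation is therefore exactly $3$. Our algorithm is Monte Carlo, and its running time does not depend on the spread of the input.

## 1 Introduction

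Deciding whether two point sets have the same shape is a basic task in pattern recognition. Measured coordinates are noisy, so one asks for a rigid motion and a one-to-one correspondence that bring every point close to its counterpart. Alt, Mehlhorn, Wagener, and Welzl [1] studied this problem under the name *approximate congruence*. We consider how well it can be approximated in less than quadratic time.

**Problem statement.** We identify the plane with $\mathbb C$. Let $X$ and $Y$ be multisets of $n$ points. A *matching* is a bijection $\mu:X\to Y$, and its *cost* is $\max_{x}|x-\mu(x)|$. The *bottleneck distance* $d(X,Y)$ is the least cost of a matching. It obeys the triangle inequality and is unchanged when one isometry is applied to both sets.

**Definition 1.** The bottleneck distance under rigid motions between two $n$-point multisets $A$ and $B$ is
$$\mathrm{OPT}=\min_{\theta\in\mathbb R,\ t\in\mathbb C} d\big(e^{\mathrm i\theta}A+t,\;B\big).$$

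An $\alpha$-approximation is a motion together with a matching of cost at most $\alpha\cdot\mathrm{OPT}$. To allow reflections, run the algorithm a second time on the mirror image of $A$.

**Prior work.** Whether $\mathrm{OPT}=0$ can be decided in $O(n\log n)$ time by cyclic string matching [14, 1]. For a general threshold, Alt *et al.* [1] gave an $O(n^8)$-time decision algorithm. Heffernan and Schirra [11] gave approximate decision algorithms that take $O(n^{2.5})$ time for a fixed relative error. Their approach aligns the centroids, tries a linear number of rotations, and tests each one with a maximum flow.

Testing a single position has since become faster [10, 6]. With almost-linear time maximum flow [2], the same approach takes $n^{2+o(1)}$ time. It remains quadratic because each rotation is tested separately.

Near-linear time is known for more permissive measures. Indyk and Venkatasubramanian [13] used Hall's theorem to obtain near-linear time approximation schemes, under translations, for a relaxation in which several points may share a partner. Cardoze and Schulman [7] used hashing and the fast Fourier transform (FFT) for the directed Hausdorff distance. Their algorithms take roughly linear time under translations and roughly quadratic time under planar rigid motions.

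Conditional lower bounds are known for computing the Hausdorff and Earth Mover's distances under translation exactly [3, 4]. For approximate congruence, we know of no strongly subquadratic constant-factor approximation and of no conditional lower bound against one.

**Our results.** We give an algorithm with a tradeoff between time and approximation factor, and a lower bound showing that its best subquadratic factor cannot be improved. We use a real RAM with floors, square roots, and trigonometric functions. We write $\lg$ for $\log_2$. *With high probability* means with probability at least $1-n^{-c}$, for any desired constant $c$.

**Theorem 1.** *Let $A$ and $B$ be multisets of $n$ points in the plane, let $1\le k\le\lg n$ be an integer, and let $0<\varepsilon\le1$. A randomized algorithm computes a $(2k-1+\varepsilon)$-approximation with high probability in $n^{1+1/k+o(1)}(k/\varepsilon)^{O(1)}$ time.*

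Special cases are a $(3+\varepsilon)$-approximation in $n^{3/2+o(1)}$ time, an $O(1/\gamma)$-approximation in $O(n^{1+\gamma})$ time for every fixed $\gamma>0$, and an $O(\log n)$-approximation in $n^{1+o(1)}$ time.

The idea is to reuse the certificate from a failed test. When two rotated copies of the input cannot be matched, Hall's theorem provides a region in which one copy has too few points. After snapping to a polar grid, rotations become shifts of strings, so this region can be checked against all relevant rotations at once by FFT.

One certificate may eliminate very few rotations. However, about $n^{1/k}$ failures always reveal a copy that looks rarer than the current one by a factor of about $n^{1/k}$. We continue from that copy, and this can happen fewer than $k$ times. The argument is related to Vishkin's deterministic sampling for exact string matching [16] and to Indyk's decision trees for $\ell_\infty$ nearest neighbors [12]. Section 2 gives it for a finite group of rotations, Section 3 extends it to all rigid motions, and Section 5 supplies the subroutines.

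The *Orthogonal Vectors* (OV) problem asks whether two lists of $N$ vectors in $\{0,1\}^h$ contain an orthogonal pair, one vector from each list. The *OV Hypothesis* states that for no $\gamma>0$ can it be solved in $N^{2-\gamma}h^{O(1)}$ time, even with randomization. It follows from the randomized Strong Exponential Time Hypothesis [17].

**Theorem 2.** *Fix $\varepsilon,\gamma\in(0,1]$. If $\mathrm{OPT}$ can be approximated within a factor $3-\varepsilon$ in $O(n^{2-\gamma})$ time, then OV can be solved in $O(N^{2-\gamma}h^4)$ time. The same holds when reflections are allowed.*

The reduction, in Section 4, builds two concentric circles joined by bridges. One surplus point must be passed from the inner circle to the outer one, and a bridge conducts only when a rotation places two orthogonal vectors on it. Theorem 2 concerns factors below $3$. We do not know whether the exponent $1+1/k$ is optimal for larger factors.

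## 2 $(2k-1)$-Approximation for the Cyclic Problem

In the *cyclic problem*, we are also given an integer $1\le m\le n$ and a guess $\delta>0$. Only rotations by powers of $\zeta=e^{2\pi\mathrm i/m}$ are allowed. Fix an accuracy parameter $0<\eta\le1/20$.

**Lemma 1.** *There is a procedure $\mathrm{Cyclic}(A,B,m,\delta)$ that runs in $n^{1+1/k+o(1)}(k/\eta)^{O(1)}$ time. It returns either false or an integer $s$ with a matching between $\zeta^sA$ and $B$ of cost at most $(2k-1)(1+\eta)^3\delta$. If $\min_s d(\zeta^sA,B)\le\delta$, then with high probability it does not return false.*

We describe the procedure in Section 2.1 and analyze it in Sections 2.2 and 2.3.

### 2.1 Copies, layers, and probes

We rotate both inputs and snap the results to a grid. This gives two *families* of *copies*, $X_0,\dots,X_{m-1}$ and $Y_0,\dots,Y_{m-1}$, such that
$$d(X_s,\zeta^sA)\le\eta\delta/2\qquad\text{and}\qquad d(Y_s,\zeta^sB)\le\eta\delta/2. \tag{1}$$
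Indices are taken modulo $m$. We regard the $2m$ copies as distinct objects even if some coincide as multisets.

Let $\sigma=(1+\eta)\delta$. For $0\le j\le k$, the *layer* $H_j$ consists of the copies all of whose points lie within distance $j\sigma$ of some point of $X_0$. Thus $X_0\in H_0\subseteq\dots\subseteq H_k$.

**Definition 2.** Let $U$ be a nonempty multiset of at most $n$ points. The *probe* $u_U$ assigns to a copy $Z$ the least $\ell\in\{0,\dots,2k-1\}$ such that at least $|U|$ points of $Z$ lie within distance $\ell\sigma$ of $U$. If there is no such $\ell$, then $u_U(Z)=2k$.

Moving every point by at most $\sigma$ changes its distance to any fixed set by at most $\sigma$. This gives the following.

**Observation 1.** *Suppose $d(Z,Z')\le\sigma$. Then $|u(Z)-u(Z')|\le1$ for every probe $u$. If also $Z\in H_{j-1}$, where $1\le j\le k$, then $Z'\in H_j$.*

We use two subroutines, which we implement in Section 5.

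**Lemma 2.** *Given $n$-point multisets $Z,W$ and $r>0$, a deterministic procedure $\mathrm{Match}(Z,W,r)$ runs in $n^{1+o(1)}\eta^{-O(1)}$ time. It returns either a matching of cost at most $(1+\eta)r$, or a multiset $U\subseteq Z$ such that fewer than $|U|$ points of $W$ lie within distance $r$ of $U$.*

**Lemma 3.** *There are copies satisfying (1) for which each of the following takes $n(k\log n/\eta)^{O(1)}$ time:*

1. *listing the points of one copy;*
2. *computing all layers, correctly with high probability;*
3. *evaluating a given probe on all copies in $H_k$, correctly with high probability.*

The algorithm maintains a current copy $Z$ and a set $F$ of probes. For $W\in H_k$, define
$$\mathcal N_r(W)=\{V\in H_k:\ |u(V)-u(W)|\le r\text{ for all }u\in F\}.$$

> **Algorithm 1: $\mathrm{Cyclic}(A,B,m,\delta)$**
>
> 1. Compute the layers. Set $Z:=X_0$, $F:=\emptyset$, and $q:=\lfloor(2m)^{1/k}\rfloor+1$.
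> 2. For each *phase* $j:=1$ to $k$:
>    - **(a)** For $l:=1$ to $q$:
>      - Choose $W_l\in H_j$ from the family not containing $Z$, such that $|u(W_l)-u(Z)|\le1$ for all $u\in F$. If there is no such copy, return false.
>      - Run $\mathrm{Match}(Z,W_l,(2k-1)\sigma)$. If it finds a matching, return that matching and the relative rotation of the two copies.
>      - Otherwise it returns a multiset $U$. Evaluate $u_l:=u_U$ on $H_k$ and add it to $F$.
>    - **(b)** Replace $Z$ by a copy $W_l$ that minimizes $|\mathcal N_{k-j}(W_l)|$.
> 3. Return false.

In the analysis, we assume that the layers and probe values are computed correctly. This holds with high probability.

**Observation 2.** *In step (b) of phase $j$, suppose $V\in\mathcal N_{k-j}(W_l)$. Then $l$ is the smallest index of this phase with $u_l(V)>k$. In particular, the $q$ sets $\mathcal N_{k-j}(W_l)$ are pairwise disjoint.*

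*Proof.* By Lemma 2, every probe of the phase satisfies $u_l(Z)=0$ and $u_l(W_l)=2k$. Hence $u_l(V)\ge2k-(k-j)>k$. If $l'<l$, then $u_{l'}$ was already in $F$ when $W_l$ was chosen. So $u_{l'}(W_l)\le1$, and $u_{l'}(V)\le1+(k-j)\le k$. ∎

### 2.2 Time complexity

There are at most $kq=O(kn^{1/k})$ calls to $\mathrm{Match}$ and at most as many probe evaluations.

We keep a list of the copies eligible in step (a). Building it at the start of a phase takes $O(m(|F|+1))$ time, and filtering it with a new probe takes $O(m)$ time.

In step (b), Observation 2 identifies the only set that can contain a given copy $V$. We find that set and check membership in $O(|F|)$ time per copy. The bookkeeping therefore takes $O(k^2qm)$ time overall, and the bound in Lemma 1 follows.

### 2.3 Approximation ratio

Suppose the algorithm returns a matching between $X_s$ and $Y_{s'}$. By (1), it induces a matching between $\zeta^{s-s'}A$ and $B$ of cost at most
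$$(1+\eta)(2k-1)\sigma+\eta\delta\le(2k-1)(1+\eta)^3\delta.$$
This guarantee does not depend on the random choices.

Now suppose $d(\zeta^{s^*}A,B)\le\delta$. Call $X_{s+s^*}$ and $Y_s$ *partners*. By (1), every copy is within distance $\sigma$ of its partner, which lies in the other family.

At the start of phase $j$, the current copy belongs to $H_{j-1}$. By Observation 1, its partner is eligible throughout step (a). So that step never returns false.

It remains to show that the algorithm cannot complete all $k$ phases. Suppose it does. Let $S_j$ be the set $\mathcal N_{k-j}(W_l)$ selected in phase $j$, and let $S_0=H_k$.

Each $W_l$ of phase $j$ differs from the current copy by at most $1$ on all probes from earlier phases. Therefore $\mathcal N_{k-j}(W_l)\subseteq S_{j-1}$ for every $l$. These $q$ sets are disjoint, so $|S_j|\le|S_{j-1}|/q$. It follows that
$$|S_k|\le 2m/q^k<1.$$
But $S_k$ contains the last selected copy. This contradiction proves Lemma 1. ∎

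## 3 $(2k-1+\varepsilon)$-Approximation for Rigid Motions

Translate $A$ and $B$ so that both centroids are at the origin, and let $D=\max_{a\in A}|a|$. We assume $D>0$, since otherwise the problem is to find the smallest disk enclosing $B$. Changing the angle of a rotation by $\psi$ moves each point of $A$ by at most $D|\psi|$. Throughout this section, $\eta=\varepsilon/(20k)$.

### 3.1 Reduction to equally spaced angles

A uniform grid of angles would need about $D/\mathrm{OPT}$ elements, which is not bounded in terms of $n$. We show that $O(n)$ angles suffice. The sum of arguments used below is a noise-tolerant form of the product anchor that Chang, Cheung, Tsai, and Wu [9] use for exact congruence.

**Lemma 4.** *In $O(n\log n)$ time, we can compute two pairs $(m,\varphi)$, each with $1\le m\le n$, with the following property. If $d(e^{\mathrm i\theta}A+t,B)=\Delta$, then $|t|\le\Delta$, and for one of the pairs and some integer $s$,*
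$$D\,\big|\theta-\varphi-2\pi s/m\big|\le26\Delta.$$

*Proof.* The first pair is $(n,0)$.

For the second pair, note that the moduli of the points of $A$ split the interval $(D/2,D)$ into at most $n$ parts. Let $r$ be the midpoint of a longest part. Every modulus then differs from $r$ by at least $D/(4n)$. Let $A^+$ and $B^+$ be the points of $A$ and $B$ with modulus greater than $r$. Set
$$m=|A^+|\ge1,\qquad \varphi=\frac1m\Big(\sum_{b\in B^+}\arg b-\sum_{a\in A^+}\arg a\Big).$$

Let $\mu:A\to B$ attain cost $\Delta$ under the given motion. Averaging the vectors $e^{\mathrm i\theta}a+t-\mu(a)$ gives $|t|\le\Delta$. Hence $|e^{\mathrm i\theta}a-\mu(a)|\le2\Delta$ for every $a$.

If $\Delta\ge D/(8n)$, the first pair works, because $\theta$ is within $\pi/n\le8\pi\Delta/D$ of a multiple of $2\pi/n$.

Otherwise $2\Delta<D/(4n)$, so $\mu$ maps $A^+$ onto $B^+$. For $a\in A^+$, we have $\arg\mu(a)\equiv\arg a+\theta+e_a\pmod{2\pi}$, where
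$$|e_a|\le\arcsin(2\Delta/|a|)\le2\pi\Delta/D.$$
Summing over $A^+$ gives $m\varphi\equiv m\theta+\sum_a e_a\pmod{2\pi}$. Dividing by $m$ shows that the second pair works. ∎

### 3.2 A rough estimate

To search over the guess $\delta$, we need an estimate of $\mathrm{OPT}$ within a polynomial factor.

For fixed $X$ and $Y$, we use a standard spanning tree estimate (see [15]). Let $\lambda(X,Y)$ be the least $\lambda\ge0$ such that joining all pairs of points at distance at most $\lambda$ leaves equally many points of $X$ and $Y$ in each component. It can be computed in $O(n\log n)$ time by inserting the edges of a Euclidean minimum spanning tree in order of length.

An optimal matching shows that $\lambda\le d(X,Y)$. Matching arbitrarily inside the components gives cost at most $2n\lambda$. Thus
$$\lambda(X,Y)\le d(X,Y)\le2n\,\lambda(X,Y). \tag{2}$$

**Lemma 5.** *With $O(\log n)$ calls to $\mathrm{Cyclic}$ and $O(n\log^2n)$ additional time, we can compute a number $\Delta$ and a solution of cost at most $\Delta$. With high probability, $\Delta\le1344\,kn\cdot\mathrm{OPT}$.*

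*Proof.* We treat each pair $(m,\varphi)$ of Lemma 4 separately and keep the smaller result. Write
$$A'=e^{\mathrm i\varphi}A,\qquad f(s)=d(\zeta^sA',B),\qquad \lambda(s)=\lambda(\zeta^sA',B).$$
For one of the pairs, $\min_sf(s)\le28\cdot\mathrm{OPT}$. Indeed, dropping the optimal translation adds at most $\mathrm{OPT}$, and rounding the angle adds at most $26\cdot\mathrm{OPT}$.

Start with $s=0$. While $\lambda(s)>0$, call $\mathrm{Cyclic}(A',B,m,\lambda(s)/(24k))$. Stop if it returns false, and otherwise replace $s$ by the returned value. At the end, output $\Delta=2n\lambda(s)$ and the matching from (2).

With high probability, the final $s$ satisfies $\lambda(s)\le24k\min f$. So $\Delta\le48kn\min f$, which gives the stated bound.

It remains to count the calls. Let $s_0,\dots,s_T$ be the successive values of $s$, and let $f_j=f(s_j)$. We have $f_j>0$ for $j<T$. Since $(2k-1)(1+\eta)^3\le3k$, we also have $f_{j+1}\le f_j/8$.

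The function $\nu(\tau)=d(\zeta^\tau A',A')$ on $\mathbb Z_m$ is symmetric and subadditive. For $\tau_j=s_{j+1}-s_j$, the triangle inequality gives $\frac78f_j\le\nu(\tau_j)\le\frac98f_j$. Consequently,
$$\sum_{l>j}\nu(\tau_l)\le\tfrac98\cdot\tfrac17f_j<\nu(\tau_j).$$
So $\tau_j$ is not a signed sum of distinct later $\tau_l$. The $2^T$ subset sums of $\tau_0,\dots,\tau_{T-1}$ are therefore distinct in $\mathbb Z_m$, and $T\le\lg m$. ∎

### 3.3 Proof of Theorem 1

> **Algorithm 2: $(2k-1+\varepsilon)$-approximation**
>
> 1. Compute $\Delta$ and a solution by Lemma 5. If $\Delta=0$, return that solution.
> 2. Call $\mathrm{Cyclic}\big(e^{\mathrm i(\varphi+\psi)}A,\;B-t,\;m,\;(1+2\eta)\delta\big)$ for every combination of:
>    - a guess $\delta=\Delta/(1+\eta)^j$ with $0\le j\le\lceil\log_{1+\eta}(1344kn)\rceil$;
>    - a pair $(m,\varphi)$ from Lemma 4;
>    - a point $t$ of the square grid of spacing $\eta\delta$ with $|t|\le2\delta$;
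>    - a multiple $\psi$ of $\eta\delta/D$ with $|\psi|\le27\delta/D$.
> 3. Return the cheapest solution found.

There are $O(\eta^{-4}\log n)$ calls, so the running time is as claimed.

With high probability, either $\Delta=0$ or some guess satisfies $\mathrm{OPT}\le\delta\le(1+\eta)\mathrm{OPT}$. Consider that guess. By Lemma 4, some $t$ is within $\eta\delta$ of the optimal translation, and some angle $\varphi+\psi+2\pi s/m$ is within $\eta\delta/D$ of the optimal angle. The corresponding cyclic instance has a solution of cost at most $(1+2\eta)\delta$.

By Lemma 1, with high probability this call returns a solution of cost at most
$$(2k-1)(1+\eta)^6\,\mathrm{OPT}\le(2k-1)(1+7\eta)\,\mathrm{OPT}\le(2k-1+\varepsilon)\,\mathrm{OPT}.$$
This proves Theorem 1. ∎

## 4 Hardness of $(3-\varepsilon)$-Approximation

Let $x_0,\dots,x_{N-1}$ and $y_0,\dots,y_{N-1}$ be an OV instance in $\{0,1\}^h$, with $N\ge2$. We encode the first list in $A$ and the second in $B$. Each coordinate is tested by two points of a line that are at distance $1$ or $3$, as in lower bounds for the Fréchet distance [5].

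### 4.1 Construction

Set $L=200+3h$, $R=\lceil NL^2/\varepsilon\rceil$, and $\zeta=e^{2\pi\mathrm i/N}$.

**Rails and bridges.** The *inner* and *outer rails* are the circles of radii $R$ and $R+300$ about the origin. *Bridge* $0$ is the directed polygonal path through
$$R,\quad R+100,\quad R+100+\mathrm iL,\quad R+200+\mathrm iL,\quad R+200,\quad R+300.$$
Bridge $j$ is its rotation by $\zeta^j$. The second and fourth segments of a bridge are its *legs*. They point in opposite directions.

On each leg, we divide the part between distances $100$ and $100+3h$ from its start into $h$ *switches* of length $3$, one for each coordinate.

**Points.** Place equally spaced *sites* on each rail, at spacing at most $1$, using $O(R)$ sites in all. Their number on each rail is a multiple of $N$, and they include the ends of the bridges. On each bridge, every point at integer distance from the start along the path is also a site, unless it is interior to a switch. Each site receives one point of $A$ and one point of $B$.

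Each switch for coordinate $c$ on bridge $j$ receives four more points. Measured from the start of the switch, their positions are
$$A:\ \ 2-2x_j[c]\ \text{ and }\ 2,\qquad\qquad B:\ \ 1\ \text{ and }\ 1+2y_j[c].$$
We call the points at $2-2x_j[c]$ and $1+2y_j[c]$ *movable*. They are at distance $3$ if both bits are $1$, and at distance $1$ otherwise.

Finally, add an *extra* point of $A$ at $R$ and an extra point of $B$ at $R+300$. The two sets have the same size $n$, with $2\pi R\le n=O(Nh^2/\varepsilon)$.

We call the rails and the segments of the bridges *pieces*.

**Observation 3.** *Disjoint pieces are at distance at least $99$.*

*Proof.* Within one bridge, the coordinates show that disjoint segments are at least $100$ apart. The last four segments have moduli at least $R+100$. The first four have moduli at most $R+200+L^2/(2R)\le R+201$. This handles the rails. Each bridge has diameter at most $3L$, while the starts of different bridges are at least $4R/N\ge4L^2$ apart. ∎

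### 4.2 Proof of correctness

**Lemma 6.** *If $x_j$ and $y_{j'}$ are orthogonal, then $\mathrm{OPT}\le1$.*

*Proof.* Rotate $A$ by $\zeta^{j'-j}$. Sites map to sites, and bridge $j'$ now carries both vectors. Take a simple path that starts at the extra point of $A$, follows the inner rail, crosses bridge $j'$, and follows the outer rail to the extra point of $B$.

Match each extra point to the point of the other set at its site. For consecutive sites of the path with no switch between them, match the $A$-point of the first to the $B$-point of the second. Across a switch of the path, match:

- the $A$-point of the site at $0$ to the $B$-point at $1$;
- the two movable points to each other;
- the non-movable $A$-point at $2$ to the $B$-point of the site at $3$.

Orthogonality ensures that the movable points are at distance $1$.

Off the path, match the two points of each site. In each remaining switch, match each movable point to the non-movable point of the other set. All matched pairs are at distance at most $1$. ∎

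**Lemma 7.** *If there is no orthogonal pair, then $d(g(A),B)>3-\varepsilon$ for every isometry $g$.*

*Proof.* Suppose $d(g(A),B)\le3-\varepsilon$, where $g(z)=e^{\mathrm i\theta}z+t$ or $g(z)=e^{\mathrm i\theta}\bar z+t$.

*Step 1: $g$ is close to a rotation by a power of $\zeta$.* Each of $A$ and $B$ arises from a $\zeta$-invariant multiset by moving points by at most $2$ and adding one point of modulus at most $2R$. So both centroids have modulus at most $2+2R/n<3$. Since $g$ maps the first centroid to within $3$ of the second, $|t|<9$.

The point $R+50\in A$ is matched to some $b\in B$ with $|e^{\mathrm i\theta}(R+50)-b|<12$. Then $R+38<|b|<R+62$, so $b$ lies on the first segment of a bridge. Hence, for some integer $j$,
$$|\theta-2\pi j/N|\le\arcsin(12/R)\le13/R.$$
All points have modulus at most $2R$. So on these points, $g$ differs by at most $35$ from $z\mapsto\zeta^jz$ or $z\mapsto\zeta^j\bar z$, respectively.

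The second case is impossible. The site $R+100+\mathrm iL$ would be mapped to within $35$ of $\zeta^j(R+100-\mathrm iL)$. By the estimates in Observation 3, that point is at least $99$ from every piece.

Now replace $A$ by $\zeta^jA$. This only reindexes the first list and moves the extra point along the inner rail. We may thus assume that $g(z)=e^{\mathrm i\theta}z+t$ with $|\theta|\le13/R$, and that $g$ moves each point by at most $35$.

*Step 2: choosing a cut.* Consider any bridge, and let $v$ be the displacement of its start under $g$. Every point $z$ of the bridge satisfies
$$|g(z)-z-v|\le(13/R)\cdot3L<\varepsilon. \tag{3}$$
One of its two legs has a unit direction $e$ with $\langle v,e\rangle\le0$. The two vectors on this bridge are not orthogonal, so that leg has a switch in which both bits are $1$. Choose one such switch as the *cut switch* of the bridge.

Call the following points *inner*:

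- the points on the inner rail, including the extra point of $A$;
- the points of all sites and switches that precede a cut switch, including the site at its start;
- the movable $A$-point at $0$ and the $B$-point at $1$ of each cut switch.

All other points are *outer*. There is one more inner point in $A$ than in $B$. So some inner $a\in A$ is matched to an outer $b\in B$, and $|a-b|<38$.

*Step 3: this pair is too far apart.* By Observation 3, $a$ and $b$ lie on one piece or on two pieces that meet. The only pieces with both inner and outer points are the legs containing cut switches.

Two pieces that meet, neither of them such a leg, are both inner or both outer. If such a leg meets another piece, that piece is perpendicular to it at an end. A point of the leg within $38$ of that piece is then within $38$ of that end, so it is on the same side of the cut as that piece.

Hence $a$ and $b$ lie on the same leg, and this leg contains a cut switch. Measured from the start of that switch, all inner $A$-points of the leg have position at most $0$, and all outer $B$-points have position at least $3$. Using (3),
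$$|b-g(a)|\ge\langle b-a,e\rangle-\langle g(a)-a,e\rangle>3-\varepsilon,$$
a contradiction. ∎

The sets can be built in $O(n)$ time, and a $(3-\varepsilon)$-approximation distinguishes the cases of Lemmas 6 and 7. This proves Theorem 2. ∎

The theorem also holds for sets of distinct points with $O(\log n)$-bit coordinates. Run the construction with $\varepsilon/2$, and round so that no point moves by more than $\varepsilon/20$. The optimum is then either at most $1+\varepsilon/10$ or greater than $3-3\varepsilon/5$, which a $(3-\varepsilon)$-approximation still distinguishes.

## 5 The Subroutines of Algorithm 1

We first prove Lemma 2. We then describe a polar grid on which rotations act as shifts, and use it to prove Lemma 3.

### 5.1 Proof of Lemma 2

We reduce to a flow problem, as in [11]. We use the following result of van den Brand *et al.* [2]: an exact maximum flow in a directed graph with $E$ edges and polynomially bounded integer capacities can be computed deterministically in $E^{1+o(1)}$ time.

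Take a square grid with cells of side $\eta r/4$. Create a left vertex for each cell containing points of $Z$, joined from the source with capacity equal to the number of those points. Create right vertices for $W$ in the same way, joined to the sink. Join a left vertex to a right vertex, with capacity $n+1$, if their cells are at distance at most $r$. There are $O(n/\eta^2)$ edges.

An integral flow of value $n$ gives a matching of cost at most $r$ plus two cell diameters. This is at most $(1+\eta)r$.

Otherwise, the residual graph gives a cut of capacity less than $n$. Let $U$ and $U'$ be the points of $Z$ and $W$ whose vertices are on its source side. No middle edge leaves that side, so $U'$ contains every point of $W$ within distance $r$ of $U$. The cut has capacity $n-|U|+|U'|<n$, and therefore $|U'|<|U|$. ∎

### 5.2 Snapping to a polar grid

Let $\beta=\eta\delta/6$ and $\alpha=2\pi/m$. For $i\ge1$, *ring* $i$ consists of the points with modulus in $[(i-1)\beta,i\beta)$. Write $\rho=i\beta$. We give the ring an angular width $w$ and integers $\kappa$ and $b$ as follows.

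- If $\alpha\rho>\beta$, set $\kappa=\lceil\alpha\rho/\beta\rceil$, $w=\alpha/\kappa$, and $b=0$.
- Otherwise, let $b\ge0$ be the largest integer with $2^b\alpha\rho\le\beta$. Set $w=2^b\alpha$ and $\kappa=1$.

In both cases, $\beta/2<\rho w\le\beta$ and $\kappa w=2^b\alpha$. We call $b$ the *band* of the ring. Since $2^b\le m$, there are $O(\log n)$ bands.

The *nodes* of ring $i$ are the pairs $(i,a)$, where $a\ge0$ is an integer with $aw<4\pi$. Node $(i,a)$ is located at $\rho e^{\mathrm iaw}$. The nodes go around the circle twice, so that shifts will not wrap around.

Write $a=p\kappa+c$ with $0\le c<\kappa$. We say that the node has *position* $p$ on *track* $(i,c)$. Positions are less than $2m$. Advancing one position along a track rotates a node by $2^b\alpha$.

**Observation 4.** *A disk of radius $r\ge\beta$ contains $O((r/\beta)^2)$ nodes, and they can be listed in that time.*

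Indeed, the disk meets the circles of $O(r/\beta)$ rings, each in an arc of length at most $2\pi r$. Consecutive nodes on a circle are more than $\beta/2$ apart along it.

**The copies.** Snap a point $x$ of ring $i$, with $\arg x\in[0,2\pi)$, to the node $\hat x=(i,\lfloor\arg x/w\rfloor)$. This moves it by at most $2\beta$.

For $0\le s<m$, let $\hat x_s$ be the node obtained by advancing $\hat x$ by $\lfloor s/2^b\rfloor$ positions. This node exists, because its angle is at most $\arg x+s\alpha<4\pi$. Its location is exactly $\zeta^s\hat x$ if $b=0$, and otherwise differs from $\zeta^s\hat x$ by an angle less than $w$. Thus
$$|\hat x_s-\zeta^sx|\le3\beta=\eta\delta/2.$$

Let $X_s$ and $Y_s$ be the multisets of locations of $\hat x_s$ for $x\in A$ and $x\in B$, respectively. They satisfy (1), and the first part of Lemma 3 follows.

### 5.3 Counting under all shifts

The tracks may have total length $\Theta(n^2)$, so we cannot convolve them directly. However, all copies in $H_k$ use nodes from one small set. We exploit this by hashing modulo primes, following Cardoze and Schulman [7] and the FFT lemma of Chan and Lewenstein [8].

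**Lemma 8.** *Let $M=2mn$. Let $P$ be a multiset of at most $n$ integers in $[0,M)$, and let $S\subseteq T$ be sets of integers in $[0,M)$. In $(n+|T|)\log^{O(1)}n$ time, we can compute with high probability the set*
$$G=\{s\in\{0,\dots,m-1\}:\ P+s\subseteq T\}$$
*and, for every $s\in G$, the number of $x\in P$ with $x+s\in S$.*

*Proof.* Say that a prime $p$ *isolates* an integer $y\in[0,2M)$ if no element of $T\setminus\{y\}$ is congruent to $y$ modulo $p$. Each difference involved has fewer than $\lg(2M)$ prime divisors. So a uniformly random choice among the first $K=2(|T|+1)\lceil\lg(2M)\rceil$ primes isolates $y$ with probability at least $1/2$.

These primes are $O(K\log K)$ and can be found with a sieve. Draw $\Theta(\log n)$ of them. With high probability, every $y\in[0,2M)$ is isolated by a drawn prime. Assume this from now on.

For $Q\subseteq T$, let $C_p(Q,s)$ count the $x\in P$ for which $x+s$ is congruent modulo $p$ to an element of $Q$. One cyclic correlation of length $p$ gives these counts for all $s$. It takes $O(p\log p)$ time by FFT.

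We have $s\in G$ exactly when $C_p(T,s)=|P|$ for all drawn primes. For the nontrivial direction, if $x+s\notin T$, then a prime isolating $x+s$ does not count $x$.

Finally, partition $S$ into sets $S_p$ by assigning each element to the first drawn prime that isolates it. For $s\in G$, each $x+s$ lies in $T$. So $x+s$ is congruent modulo $p$ to an element of $S_p$ only if it equals that element. The desired count is $\sum_pC_p(S_p,s)$. ∎

### 5.4 Proof of Lemma 3

Let $T_j$ be the set of nodes within distance $j\sigma$ of a point of $X_0$. By Observation 4, it has size $O(n(k/\eta)^2)$ and can be listed in near-linear time in this bound.

Treat each family and each band $b$ separately. The snapped input points of this family and band occupy at most $n$ tracks. Number these tracks from $0$ by sorting, and discard nodes on all other tracks. Encode position $p$ on track number $\tau$ by the integer $2m\tau+p$.

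Let $P$ be the multiset of encodings of the snapped input points. The part of copy $s$ in band $b$ is then encoded by $P+\lfloor s/2^b\rfloor$.

To compute $H_j$, apply Lemma 8 with $T$ encoding $T_j$. Copy $s$ belongs to $H_j$ exactly when $\lfloor s/2^b\rfloor\in G$ in every band.

To evaluate a probe $u_U$, consider each $\ell\in\{0,\dots,2k-1\}$. List the nodes within distance $\ell\sigma$ of $U$ using Observation 4, and keep those in $T_k$. Apply Lemma 8 with $S$ encoding these nodes and $T$ encoding $T_k$. For each copy in $H_k$, summing over the bands gives the exact number of its points within distance $\ell\sigma$ of $U$. These $2k$ numbers determine the value of the probe.

Each of the two tasks uses $O(k\log n)$ applications of Lemma 8 and takes $n(k\log n/\eta)^{O(1)}$ time. ∎
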